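# Lattice 2+1 fermionic trimers: the sharp mass threshold at all couplings and the full eigenvalue count at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical fermions and a third particle on $\mathbb Z^3$, with mass ratio $\gamma$ and contact attraction $\lambda$. At zero quasimomentum and for $\gamma\le\gamma_p\approx4.7655$, we prove that there is no bound state below the essential spectrum for any $\lambda>0$. The constant is optimal. For large $\lambda$ we count all discrete eigenvalues, for every quasimomentum and throughout the spectral gap.

## 1. Introduction

Integrals over $\mathbb T^3$ use normalized Haar measure. Put $\epsilon_i(p)=1-\cos p_i$, $\epsilon=\sum_i\epsilon_i$, $\chi=3-\epsilon$ and $\vec\pi=(\pi,\pi,\pi)$. On antisymmetric functions in $L^2(\mathbb T^3\times\mathbb T^3)$ consider
$$H_{\gamma,\lambda}(K)=\mathcal E-\lambda P,\qquad \mathcal E(p,q)=\epsilon(p)+\epsilon(q)+\gamma\epsilon(K-p-q),$$
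$$Pf(p,q)=\int f(s,q)\,ds+\int f(p,s)\,ds .$$
For large $\lambda$ the essential spectrum consists of two disjoint intervals, $[z_-,z_+]$ and $[\mathcal E_{\min},\mathcal E_{\max}]$. Let $N_-$ be the number of eigenvalues below $z_-$, and $N_+$ the number in the gap $(z_+,\mathcal E_{\min})$, both with multiplicity. There are no other discrete eigenvalues, since $P\ge0$.

Let $w=\int\epsilon^{-1}\approx0.50546202$ be Watson's integral, and define
$$\frac1{\gamma_s}=1-\frac1{3w},\qquad \frac1{\gamma_p}=\int\frac{\sin^2p_1}{\epsilon},\qquad \frac1{\gamma_d}=\int\frac{(\cos p_1-\cos p_2)^2}{2\epsilon}.$$
The exact values of the lattice Green function [7] give $1/\gamma_p=1-7w/6-1/(\pi^2w)$. Numerically, $\gamma_s\approx2.9365$, $\gamma_p\approx4.765497$ and $\gamma_d\approx5.3985$.

### Known results

Abdullaev, Khalkhuzhaev and Kholmatov [1] proved the following for $\lambda$ large, depending on $\gamma$ and $K$.

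- For each $K$ there is a threshold in $\gamma$ separating $N_-=0$ from $N_-\ge1$, and another above which $N_-\ge3$. These thresholds are not computed for general $K$.
- The same holds for eigenvalues in a part of the gap of length $o(\lambda)$. The rest of the gap is left open.
- At $K=0$, one has $N_-=0$ for $\gamma<\gamma_p$ and $N_-=3$ for $\gamma>\gamma_p$.

Exact values of $N_-$, again for large $\lambda$, are known for small $K$ [2] and for $K=\vec\pi$ [3]. For $K_1=K_2=K_3$ they are obtained in [4], in the equivalent repulsive model.

On $\mathbb Z^2$, Dolgopolov [5] found the thresholds for every $K$. He counts those eigenvalues below $z_-$ whose binding energy stays bounded away from zero as $\lambda\to\infty$. According to [6], absence of trimers at all couplings on $\mathbb Z^2$, for $K=0$ and subcritical $\gamma$, is asserted in a companion paper of its authors. I have not seen that argument and do not use it.

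### New results

The first theorem removes the strong-coupling hypothesis from the absence result of [1] at $K=0$. It keeps the same constant and includes the critical mass ratio.

**Theorem 1.** *If $0<\gamma\le\gamma_p$, then for every $\lambda>0$ the operator $H_{\gamma,\lambda}(0)$ has no spectrum below its essential spectrum.*

Combined with [1], this shows that some coupling produces such a bound state **if and only if** $\gamma>\gamma_p$.

For the second theorem put $Q_i(x)=\gamma_p\gamma_d-(\gamma_d-\gamma_p)x\cos K_i-x^2$ and
$$\mathcal P_K(x)=Q_1Q_2Q_3-\frac{\gamma_d-\gamma_s}{3}\sum_{i=1}^3(\gamma_p-x\cos K_i)\prod_{l\ne i}Q_l .$$

**Theorem 2.** *The polynomial $\mathcal P_K$ has exactly three positive roots, counted with multiplicity, and they satisfy*
$$\gamma_s\le g_1(K)\le\gamma_p\le g_2(K)\le g_3(K)\le\gamma_d .$$
*There are absolute constants $\Lambda,C$ and, for $\lambda\ge\Lambda$, numbers $g_j^\pm(K,\lambda)$ with*
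$$|g_j^-(K,\lambda)-g_j(K)|\le C/\lambda,\qquad |g_j^+(K,\lambda)-g_j(K+\vec\pi)|\le C/\lambda,$$
*such that, for all $K\in\mathbb T^3$, $\gamma>0$ and $\lambda\ge\Lambda(1+\gamma)^2$,*
$$N_\pm=\#\{j\in\{1,2,3\}:\ g_j^\pm(K,\lambda)<\gamma\}.$$
*Moreover, there is no spectrum in $(\mathcal E_{\max}-\lambda,\mathcal E_{\min})$.*

This identifies the thresholds of [1], replaces its lower bounds by exact counts uniformly in $K$, and covers the whole gap. In particular there are at most six discrete eigenvalues. Arbitrarily weakly bound states are included in the count.

The roots are $(\gamma_p,\gamma_p,\gamma_p)$ at $K=0$ and $(\gamma_s,\gamma_d,\gamma_d)$ at $K=\vec\pi$. One might expect Theorem 1 to hold for every $K$ with the constant $g_1(K)$. It does not.

**Theorem 3.** *For all large $\lambda$, one has $g_1^-(\vec\pi,\lambda)<g_1(\vec\pi)$.*

The proof of Theorem 1 uses finitely many numerical values of Bessel functions and of one integral of them. They are listed in two tables.

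## 2. The Birman–Schwinger operator

Let $L^2_0$ be the space of mean-zero functions in $L^2(\mathbb T^3)$. The operator $P$ is the orthogonal projection onto the range of the isometry $L^2_0\ni\phi\mapsto(\phi(p)-\phi(q))/\sqrt2$.

For $z<\mathcal E_{\min}$, this isometry identifies $G(z)=P(\mathcal E-z)^{-1}P$ with the restriction of $D_z-X_z$ to $L^2_0$. Here $X_z$ has kernel $(\mathcal E(p,q)-z)^{-1}$, and $D_z$ is multiplication by $\int(\mathcal E(p,q)-z)^{-1}dq$. The eigenvalue equation is $f=\lambda(\mathcal E-z)^{-1}Pf$, so
$$\dim\ker(H_{\gamma,\lambda}(K)-z)=\dim\ker(1-\lambda G(z)).\tag{1}$$
We use the HVZ theorem of [1, §2]:
$$\sigma_{\rm ess}=[\mathcal E_{\min},\mathcal E_{\max}]\cup\{z<\mathcal E_{\min}:\ \lambda D_z(p)=1\text{ for some }p\}.\tag{2}$$

## 3. Proof of Theorem 1

Let $K=0$. Let $X^t$ have kernel $e^{-t\mathcal E(p,q)}$, and put $D^t(p)=\int e^{-t\mathcal E(p,q)}dq$. We prove an inequality in which the coupling does not appear.

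**Proposition 4.** *If $\gamma\le\gamma_p$, then $D^t-X^t\le D^t(0)$ on $L^2(\mathbb T^3)$ for every $t>0$.*

Multiplying by $e^{tz}$ and integrating over $t$ gives $G(z)\le D_z(0)$ for $z<0$. If $z<\inf\sigma_{\rm ess}$, then $\lambda D_z(0)<1$ by (2), so $z$ is not an eigenvalue by (1). Thus Proposition 4 implies Theorem 1.

### 3.1 Bessel functions

For the modified Bessel functions $I_n(r)$, put
$$i_n=e^{-r}I_n,\quad j=i_1/r,\quad m=j\,i_0^2,\quad \rho_n=I_{n+1}/I_n,\quad \omega_n=r(1-\rho_n).$$
Write $\rho=\rho_0$ and $\kappa=\rho_1$. The standard recurrences give
$$-r(\log i_0)'=\omega_0,\quad -r(\log j)'=\omega_1,\quad r\rho'=r(1-\rho^2)-\rho,\quad r/\rho_n=2n+2+r\rho_{n+1}.$$

**Lemma 5.**

(a) *The function $\rho_n/r$ is decreasing, $\rho\le2\kappa$, and $\rho$ is increasing and concave.*

(b) *For $n=1,2$, the function $\omega_n$ increases to $n+\frac12$. For $n=0,1$, $0<k\le\rho_n(R)$ and $\sigma\ge0$,*
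$$\rho_n((1+\sigma)R)\ge\frac{(1+\sigma)k}{1+\sigma k}.$$

(c) *The function $r^{5/2}m(r)$ is increasing.*

(d) *For $r\ge1.2$, one has $\omega_0\ge(3+\rho)/(4+4\rho)$.*

(e) *For $0\le\delta\le r/5$, one has $j(r)\,i_0(r+\delta)^2\le m(r+3\delta/8)$.*

*Proof.* (a) The product formula gives $\rho_n/r=\sum_l2/(r^2+x_{n,l}^2)$, where the positive zeros $x_{n,l}$ of $J_n$ increase with $n$. So $\rho_n/r$ decreases and $\rho_2\le\kappa$. Hence $r/\kappa=4+r\rho_2\le4+2r\kappa=2r/\rho$.

We have $\rho'>0$ because $I_0$ is strictly log-convex, and $\rho''<0$ near $0$. At a first positive zero of $\rho''$, the differential equation would give $r\rho'''=-4\rho\rho'-2r\rho'^2<0$, which is impossible.

(b) By Poisson's integral, $\omega_n(r)$ is the mean of the probability density on $x>0$ proportional to $e^{-x}x^{n-1/2}(1-x/(2r))_+^{n-1/2}$. These densities have a monotone likelihood ratio in $r$ and tend to a gamma density. This proves the first claim. It follows that $r(1/\rho_n-1)=2n+2-\omega_{n+1}$ decreases for $n=0,1$, which gives the second.

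(c) We need $\omega_1+2\omega_0\le\frac52$, that is, $\psi:=r(3-2\rho-1/\rho)\le\frac12$. For $r\le2.9$ we have $\psi\le2.9(3-2\sqrt2)<\frac12$. For $r\ge2.9$ we have $\rho\ge\rho(2.9)>0.8$. If $\psi=\frac12$ at such a point, then $\rho'=3(1-\rho)^2$ there, and
$$\psi'=r\rho^{-2}(1-\rho)^2(2\rho^2-8\rho+5)<0.$$
So $\psi$ never reaches $\frac12$.

(d) The function $\psi=4r(1-\rho^2)-3-\rho$ is positive at $r=1.2$, where $\rho=0.51278\ldots$. At any zero of $\psi$ one finds $\psi'=(1-\rho)(9-2\rho+\rho^2)/(3+\rho)>0$. So $\psi$ stays positive.

(e) First, $3\omega_0\ge\omega_1$ everywhere. For $r\ge1.2$ this follows from (b) and (d), and for $r\le1.2$ from $\rho<\frac23$. Put $r'=r+3\delta/8$. Since $\omega_1$ increases,
$$\log\frac{j(r)}{j(r')}\le\omega_1(r')\log\frac{r'}r,\qquad 2\log\frac{i_0(r')}{i_0(r+\delta)}\ge\frac23\,\omega_1(r')\log\frac{r+\delta}{r'}.$$
It therefore suffices that $1+3x/8\le(1+x)^{2/5}$ on $[0,\frac15]$. This holds at both endpoints, hence throughout by concavity. ∎

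By (a), $\log(r^{-n}I_n(r))$ is concave as a function of $r^2$. Hence
$$\tilde r^{-n}I_n(\tilde r)\le r^{-n}I_n(r)\exp\Big(-\frac{\rho_n(r)}{2r}(r^2-\tilde r^2)\Big).\tag{3}$$

### 3.2 A Schur test

Put $\tau=\gamma t$ and $T=t+\tau$. For $r>\tau$ and $p,q\in\mathbb T$, let
$$F=e^{-(r-\tau)(1-\cos q)-\tau(1-\cos(p-q))},\qquad \tilde r^2=r^2-2\tau(r-\tau)(1-\cos p).$$
Then
$$\int F\,dq=e^{-r}I_0(\tilde r),\qquad \int F\sin q\,dq=\tau\sin p\;e^{-r}\frac{I_1(\tilde r)}{\tilde r}.\tag{4}$$
By (3) and (4) with $r=T$,
$$D^t(0)=i_0(T)^3,\qquad D^t(p)\le i_0(T)^3e^{-a\epsilon(p)},\qquad a:=t\big(1+\rho(T)\tau/T\big).\tag{5}$$

Both $D^t$ and $X^t$ commute with the three coordinate reflections. On functions even in every coordinate, $X^t\ge0$, because $e^{-\tau\epsilon}$ has positive Fourier coefficients. (The resolvent version of this observation is in [1].) There Proposition 4 follows from (5).

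By symmetry, it remains to treat functions odd in $p_1$. Restrict them to $\Omega=\{0<p_1<\pi\}$. Then $-X^t$ has the nonnegative symmetric kernel $e^{-t\mathcal E(p,q)}(e^{2\tau\sin p_1\sin q_1}-1)$. We use Schur's test, as is customary for exchange kernels in continuum models [8]. It suffices to find $\varphi$, odd in $p_1$ and positive on $\Omega$, such that
$$-X^t\varphi\le(D^t(0)-D^t)\varphi\quad\text{on }\Omega.\tag{6}$$

Take parameters $T\le R_1\le R_2=R_3$, and put
$$\varphi(p)=\frac{\sin p_1}{\epsilon(p)}e^{-\sum_i(R_i-T)\epsilon_i}=\sin p_1\int_0^\infty e^{-\sum_i(R_i-T+s)\epsilon_i}\,ds .$$
Let $\eta_1=\kappa$ and $\eta_2=\eta_3=\rho$, and define
$$\nu(s)=j(R_1+s)\,i_0(R_2+s)^2,\qquad Y_i(s)=t+\tau\,\eta_i(R_i+s)\Big(1-\frac{\tau}{R_i+s}\Big).$$
Substitute $q\to-q$ and apply (4) and (3) in each coordinate, with $r=R_i+s$. On $\Omega$ this gives
$$-X^t\varphi\le\tau\sin p_1\int_0^\infty\nu(s)\,e^{-\sum_iY_i(s)\epsilon_i}\,ds .$$
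On the other hand, (5) gives
$$(D^t(0)-D^t)\varphi\ge i_0(T)^3\sin p_1\int_0^ae^{-\sum_i(R_i-T+v)\epsilon_i}\,dv .$$
Compare the two integrals through the change of variable $v(s)=\tau\, i_0(T)^{-3}\int_0^s\nu$. We see that (6) holds provided
$$v(\infty)\le a,\qquad Y_i(s)\ge R_i-T+v(s)\quad(s\ge0,\ i=1,2).\tag{7}$$

Fix $T$ and the $R_i$, so that $t=T-\tau$. Then $v$ increases with $\tau$, while $a$ and $Y_i$ decrease, because $\rho,\kappa<1$. **It is therefore enough to satisfy (7) for every $T>0$ when $\gamma=\gamma_p$.** We assume $\gamma=\gamma_p$ for the rest of this section.

Write $R_i=c_iT$, and put
$$\theta=\frac{\gamma}{1+\gamma}\approx0.826554,\qquad b_i=(1+\gamma)(c_i-1),$$
$$A=1+\theta\rho(T),\qquad \Phi(T)=A\,i_0(T)^3,\qquad u(s)=\frac{v(s)}a=\frac{\gamma}{\Phi(T)}\int_0^s\nu .$$
Conditions (7) become
$$u(\infty)\le1,\tag{M}$$
$$1-b_i+\gamma\,\eta_i(R_i+s)\Big(1-\frac{\theta T}{R_i+s}\Big)-Au(s)\ge0\qquad(s\ge0,\ i=1,2).\tag{S}$$
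We choose $c_1,c_2$ from Table 1. The other columns are explained below.

**Table 1.**

| $T$ | $c_1$ | $c_2$ | $c$ | $\bar A$ | $k_1$ | $k_2$ | $\Delta_1\ge$ | $\Delta_2\ge$ |
|---|---|---|---|---|---|---|---|---|
| (0, 0.5] | 1.125 | 1.173 | 1.143 | – | – | – | – | – |
| [0.5, 0.8] | 1.148 | 1.234 | 1.18 | 1.307 | .141 | .294 | .013 | .011 |
| [0.8, 1.2] | 1.195 | 1.30 | 1.234 | 1.424 | .230 | .460 | .012 | .035 |
| [1.2, 1.7] | 1.245 | 1.37 | 1.29 | 1.531 | .342 | .629 | .026 | .044 |
| [1.7, 2.4] | 1.30 | 1.43 | 1.345 | 1.623 | .465 | .757 | .024 | .035 |
| [2.4, 4] | 1.36 | 1.47 | 1.40 | 1.714 | .595 | .842 | .011 | .035 |
| [4, ∞) | 1.42 | 1.50 | 1.45 | 1.827 | .750 | .912 | .056 | .044 |

### 3.3 Verification of (M)

Define
$$M(R)=\int_R^\infty m(r)\,dr=\int\frac{\sin^2p_1}{\epsilon}\,e^{-R\epsilon}\,dp .$$
This function is log-convex, and $\gamma M(0)=1$.

In every row, $c_2\le\frac65c_1$ and $c\le\frac58c_1+\frac38c_2$. So $\int_0^\infty\nu\le M(cT)$ by Lemma 5(e). It suffices to show that
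$$f(T):=\log\frac{\Phi(T)}{\gamma M(cT)}\ge0$$
on each interval. We reduce this to finitely many points.

*The range $T\ge1.2$.* Since $\theta<1$, Lemma 5(d) gives
$$-T(\log\Phi)'\ge3\omega_0-\frac{T\rho'}{1+\rho}=2\omega_0+\frac{\rho}{1+\rho}\ge\frac32 .$$
So $T^{3/2}\Phi(T)$ decreases. By Lemma 5(c), $R^{3/2}M(R)$ increases. Hence $f$ decreases on each interval, and only the right endpoint needs checking. In the last row,
$$f(\infty)=\log\frac{3(1+\theta)\,1.45^{3/2}}{2\gamma}>0.003 .$$

*The range $T\le1.2$.* Concavity of $\rho$ and log-convexity of $M$ give $f''\le3\rho'\le\frac32$. Consequently $f\ge0$ on $[T',T'']$ whenever the endpoint values are nonnegative and
$$\sqrt{f(T')}+\sqrt{f(T'')}\ge\tfrac{\sqrt3}2\,(T''-T').\tag{8}$$
Indeed, for a suitable $T_0\in[T',T'']$, the concave function $f-\frac34(T-T_0)^2$ is then nonnegative at both ends.

**Table 2.**

| $c$ | $T$ | $\Phi(T)\ge$ | $\gamma M(cT)\le$ | $f(T)\ge$ |
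|---|---|---|---|---|
| 1.143 | 0 | 1 | 1 | 0 |
| 1.143 | 0.1 | .7771 | .7689 | .010 |
| 1.143 | 0.3 | .4881 | .4801 | .016 |
| 1.143 | 0.5 | .3221 | .3204 | .005 |
| 1.18 | 0.5 | .3221 | .3109 | .035 |
| 1.18 | 0.8 | .1881 | .1867 | .007 |
| 1.234 | 0.8 | .1881 | .1768 | .061 |
| 1.234 | 1.2 | .1053 | .1040 | .012 |
| 1.29 | 1.7 | .0604 | .0597 | .011 |
| 1.345 | 2.4 | .0343 | .0339 | .011 |
| 1.40 | 4 | .01519 | .01502 | .011 |

The entries can be reproduced from power series. If $I_0^2I_1/r=\sum m_kr^k$, then
$$M(R)=e^{-3R}\sum_{k\ge0}B_kR^k,\qquad B_0=1/\gamma_p,\qquad (k+1)B_{k+1}=3B_k-m_k .$$
Here $k!\,B_k=\int\chi^k\sin^2p_1/(3-\chi)\ge0$, so the bound $B_{k+1}\le3B_k/(k+1)$ controls the remainder.

Table 2 gives (8) on $[0,0.1]$, $[0.1,0.3]$, $[0.3,0.5]$, $[0.5,0.8]$ and $[0.8,1.2]$. It also covers the three remaining right endpoints. This proves (M).

### 3.4 Verification of (S)

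Fix $i$ and put $\sigma=s/R_i$. Suppose that
$$0<k\le\eta_i(R_i),\qquad 0\le y\le\gamma k(1-\theta/c_i),\qquad A\le\bar A .$$
Suppose also that, for some $0<\xi<\vartheta<1$,
$$k\sigma\ge\frac{\xi u}{1-\vartheta u}.\tag{9}$$
By Lemma 5(b) and (9),
$$\gamma\,\eta_i(R_i+s)\Big(1-\frac{\theta T}{R_i+s}\Big)\ge y+(\gamma-y)\frac{k\sigma}{1+k\sigma}\ge y+\frac{Bu}{1-\alpha u},$$
where $B=\xi(\gamma-y)$ and $\alpha=\vartheta-\xi$. With $x=1-\alpha u$,
$$\bar Au-\frac{Bu}{1-\alpha u}=\frac{\bar A+B-\bar Ax-B/x}{\alpha}\le\frac{(\sqrt{\bar A}-\sqrt B)^2}{\alpha}.$$
Thus the left side of (S) is at least
$$\Delta_i:=1-b_i+y-\frac{\big(\sqrt{\bar A}-\sqrt{\xi(\gamma-y)}\big)^2}{\vartheta-\xi}.\tag{10}$$

*The rows with $T\ge0.5$.* By Lemma 5(c) and log-convexity of $i_0$, the function $(R_1+s)^{5/2}\nu(s)$ increases. Together with (M), this shows that $(R_1+s)^{3/2}(1-u(s))$ increases. Hence
$$\frac s{R_1}\ge(1-u)^{-2/3}-1\ge\frac{2u/3}{1-5u/6},$$
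where the last inequality holds term by term in the power series.

In Table 1, $k_i$ is a lower bound for $\eta_i(c_iT)$ at the left endpoint, and $\bar A$ is an upper bound for $A$ at the right endpoint. By monotonicity these bounds hold on the whole interval. So we may take
$$k=k_i,\qquad y=\gamma k_i(1-\theta/c_i),\qquad \xi=\frac{2c_1k_i}{3c_i},\qquad \vartheta=\frac56 .$$
Substituting in (10) gives the last two columns of Table 1, which are positive.

*The row $T\le0.5$.* By (M), $1-u$ is the Laplace transform of a positive measure, so it is log-convex. Therefore
$$u'(0)\,s\ge-\log(1-u)\ge\frac{u}{1-u/2}.$$
On $[0,1.2]$ we have $-(\log j)'\le1\le-3(\log i_0)'$. Hence $\nu(0)\le i_0(T)^3\rho(R_2)/R_2$. By Lemma 5(a),
$$u'(0)\le\frac\gamma A\,\frac{\rho(R_2)}{R_2}\le\frac{2\gamma}A\,\frac{\kappa(R_1)}{R_1}.$$
So (9) holds with $k=\eta_i(R_i)$ and $\vartheta=\frac12$, where $\xi=A/(2\gamma)$ for $i=1$ and $\xi=A/\gamma$ for $i=2$. Take $y=0$ and $\bar A=A$, which is at most $1.201$. Then $\Delta_2=1-b_2>0.002$, and
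$$\Delta_1=1-b_1-\frac{A(1-2^{-1/2})^2}{\frac12-A/(2\gamma)}>0.279-0.276>0 .$$

This proves (S), and with it Proposition 4 and Theorem 1. ∎

## 4. Proof of Theorem 2

For a quadratic form $S$, let $n(S)$ be the maximal dimension of a subspace on which $S$ is negative definite.

### 4.1 Counting at the band edges

Let $\lambda>\mathcal E_{\max}-\mathcal E_{\min}$. For each $p$, the equation $\lambda D_z(p)=1$ has a unique root $z<\mathcal E_{\min}$, which lies in $[\mathcal E_{\min}-\lambda,\mathcal E_{\max}-\lambda]$. These roots fill $[z_-,z_+]$.

The family $L(z)=1-\lambda G(z)$ on $L^2_0$ is norm-continuous and strictly decreasing in $z$. We also have
$$(\mathcal E_{\max}-z)^{-1}\le G(z)\le(\mathcal E_{\min}-z)^{-1}.$$
So $L(z)$ is positive definite for $z<\mathcal E_{\min}-\lambda$, and negative definite for $\mathcal E_{\max}-\lambda<z<\mathcal E_{\min}$. With (1) and (2), this proves the last assertion of Theorem 2.

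Since $X_z$ is compact, the essential spectrum of $L(z)$ is positive for $z<z_-$ and negative in the gap. By (1), the eigenvalues below $z_-$ are therefore the zeros of the min-max values of $L(z)$. The eigenvalues in the gap are the zeros of the min-max values of $-L(z)$. Each min-max value is continuous and strictly monotone in $z$. Hence
$$N_-=n(L(z_-)),\qquad N_+=n(-L(z_+)).\tag{11}$$

### 4.2 The limiting form

Let $J_K$ be the form on $L^2_0$ with kernel $\chi(K-p-q)$. This is the principal kernel of [1]. Up to a constant, $\epsilon+\gamma J_K$ is the three-dimensional analogue of the atom–dimer Hamiltonian of [5].

**Lemma 6.** *The assertions of Theorem 2 about $\mathcal P_K$ hold. For $x>0$,*
$$n(\epsilon+xJ_K)=\#\{j:g_j(K)<x\}.$$

*Proof.* By the Cauchy–Schwarz inequality,
$$\|\phi\|_1^2\le w\int\epsilon|\phi|^2 .\tag{12}$$
So the form extends continuously to the Hilbert space $\mathcal K=\{\phi\in L^2(\epsilon\,dp):\int\phi=0\}$, in which $L^2_0$ is dense. This does not change $n$.

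Put $a_i=\int\phi\cos p_i$ and $a_i'=\int\phi\sin p_i$. In the variables $(a,a')\in\mathbb C^6$, the form $J_K$ has the matrix
$$\mathsf J=\begin{pmatrix}\operatorname{diag}(\cos K_i)&\operatorname{diag}(\sin K_i)\\ \operatorname{diag}(\sin K_i)&-\operatorname{diag}(\cos K_i)\end{pmatrix}.$$
Its eigenvalues are $\pm1$, each with multiplicity three. In $\mathcal K$:

- the functional $a_i'$ is represented by $\sin p_i/\epsilon$;
- the functional $a_i-a_l$ is represented by $(\cos p_i-\cos p_l)/\epsilon$;
- the functional $a_1+a_2+a_3$ is represented by $\phi_s=1/(w\epsilon)-1$.

The squared norms of these vectors are $1/\gamma_p$, $2/\gamma_d$ and $3/\gamma_s$. By cubic symmetry, the Gram matrix of the six functionals is $\mathsf M^{-1}$, where
$$\mathsf M=\big(\gamma_dI_3-(\gamma_d-\gamma_s)\Pi\big)\oplus\gamma_pI_3$$
and $\Pi$ is the orthogonal projection onto $(1,1,1)$.

The form $J_K$ vanishes on the orthogonal complement of the representing vectors. Therefore $n(\epsilon+xJ_K)=n(\mathsf M+x\mathsf J)$.

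The rank-one determinant formula gives $\det(\mathsf M+x\mathsf J)=\mathcal P_K(x)$. Its positive roots are the numbers $-1/\mu$, where $\mu$ runs over the three negative eigenvalues of $\mathsf M^{-1/2}\mathsf J\mathsf M^{-1/2}$. This gives the counting formula.

The roots lie in $[\gamma_s,\gamma_d]$ because $\gamma_s\le\mathsf M\le\gamma_d$. We have $g_2\ge\gamma_p$ because $\mathsf M\ge\gamma_p$ on a hyperplane. We have $g_1\le\gamma_p$ because $\mathsf M\le\gamma_p$ on a four-dimensional subspace, which meets $\ker(\mathsf J+1)$ nontrivially. ∎

### 4.3 A relative error bound

An operator-norm estimate could miss weakly bound states, so we bound the error relative to $\epsilon$. Let $\delta=(1+\gamma)^2/\lambda$ be small. All constants below are absolute.

For $z=z_\pm$, put $e=\mathcal E-z-\lambda$ and $\mathcal R=e^2/(\lambda+e)$. Then $|e|\le12+6\gamma$. So $\mathcal R$ and its derivatives in $(p,q)$ up to order three are $O(\delta)$.

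We have $\lambda^2/(\mathcal E-z)=\lambda-e+\mathcal R$, and kernels depending on only one variable vanish as forms on $L^2_0$. Therefore
$$\lambda L(z)=W+\gamma J_K+\mathcal R .\tag{13}$$
Here $\mathcal R$ acts as an integral kernel, and $W$ is multiplication by
$$W(p)=\lambda(1-\lambda D_z(p))=\epsilon(p)+\text{const}-\int\mathcal R(p,q)\,dq .$$

For $z=z_-$ we have $\min W=0$. The minimum is attained at a unique nondegenerate point $p_0=O(\delta)$. The function $W(p+p_0)-\epsilon(p)$ and its gradient vanish at $0$, and its Hessian is $O(\delta)$. Since $\epsilon(p)\ge2|p|^2/\pi^2$ on $[-\pi,\pi]^3$, this function is bounded in absolute value by $C\delta\epsilon(p)$. By (12), the form $\mathcal R$ is also bounded by $C\delta\epsilon$. Translating by $p_0$, we obtain
$$\lambda L(z_-)\cong\epsilon+\gamma J_{K-2p_0}+E,\qquad \pm E\le C\delta\,\epsilon .\tag{14}$$

For $z=z_+$ we have $\max W=0$. Translation by $\vec\pi$ turns $\epsilon$ into $6-\epsilon$ and leaves $J_K$ unchanged. Also $-J_K=J_{K+\vec\pi}$. So (14) holds for $-\lambda L(z_+)$, with $K+\vec\pi$ in place of $K$. The rest of the argument is the same at both edges, and we write it for $z_-$.

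If $\gamma\ge6$, then (11), (14) and Lemma 6 give $N_-=3$, because $\gamma_d<6$.

Now let $\gamma\le6$ and $\lambda\ge\Lambda$. By (12), we can absorb $\gamma(J_{K-2p_0}-J_K)$ into the error. Thus $N_-=n(S_\gamma)$, where
$$S_\gamma=\epsilon+\gamma J_K+E_\gamma,\qquad \pm E_\gamma\le C\epsilon/\lambda .$$
Lemma 6 gives
$$\#\{j:(1+C/\lambda)g_j(K)<\gamma\}\le N_-\le\#\{j:(1-C/\lambda)g_j(K)<\gamma\}.\tag{15}$$

It remains to show that $N_-$ is monotone in $\gamma$. Since $0\le\partial_\gamma\mathcal E\le6$, each root of $\lambda D_z(p)=1$ is $6$-Lipschitz in $\gamma$, and so is $z_-$. Hence $\mathcal R$, in the $C^3$ norm, is Lipschitz in $\gamma$ with constant $O(1/\lambda)$. The same follows for $p_0$. Applying the argument for (14) to differences gives
$$\pm(E_\gamma-E_{\gamma'})\le C|\gamma-\gamma'|\,\epsilon/\lambda .$$
For $\gamma<\gamma'\le6$ we obtain
$$\frac{S_\gamma}{\gamma}-\frac{S_{\gamma'}}{\gamma'}\ge\frac{\gamma'-\gamma}{\gamma\gamma'}\,(1-C/\lambda)\,\epsilon\ge0 .$$
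So $N_-$ is nondecreasing in $\gamma$. It is also lower semicontinuous, being the negative index of a continuous family. Thus the numbers
$$g_j^-(K,\lambda)=\sup\{\gamma\le6:\ N_-<j\}$$
give the stated counting formula. By (15), they lie within $O(1/\lambda)$ of $g_j(K)$. ∎

## 5. Proof of Theorem 3

Let $K=\vec\pi$, $\gamma=\gamma_s$ and $g=1/\gamma_s$. In (13) with $z=z_-$, the function $W$ is even, so $p_0=0$. The condition $W(0)=0$ shows that $e$ differs by a constant of size $O(1/\lambda)$ from
$$e_0=\epsilon(p)+\epsilon(q)-3+\gamma\chi(p+q).$$
Since $\int e_0^2\,dq=\epsilon(p)^2+\gamma\epsilon(p)+\text{const}$, we get
$$\lambda L(z_-)=\epsilon+\gamma J_{\vec\pi}+\lambda^{-1}\big(e_0^2-\epsilon^2-\gamma\epsilon\big)+O(\lambda^{-2})\,\epsilon ,$$
where $e_0^2$ acts as a kernel.

Evaluate this form on $\phi_s\in\mathcal K$, which satisfies $\epsilon\phi_s=\chi-3g$. The Fourier coefficients of $\phi_s$ at $(1,0,0)$, $(2,0,0)$ and $(1,1,0)$ are, respectively,
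$$g\approx0.34054,\qquad \alpha=1-\frac2{w\gamma_p}\approx0.16970,\qquad \beta=\frac{6g-1-\alpha}4\approx0.21838 .$$
The leading term is $3g-3\gamma g^2=0$. For the next term,
$$\int(\epsilon^2+\gamma\epsilon)\phi_s^2=\tfrac92+9g^2,$$
$$\iint e_0^2\,\phi_s(p)\phi_s(q)=18g^2+6-18g+g^{-2}\big(\tfrac32\alpha^2+6\beta^2\big).$$
So the coefficient of $1/\lambda$ is
$$\tfrac32+9g^2-18g+g^{-2}\big(\tfrac32\alpha^2+6\beta^2\big)\approx-0.746<0 .$$
By (11) and the density of $L^2_0$ in $\mathcal K$, we have $N_-\ge1$ for large $\lambda$. Theorem 2 then gives $g_1^-(\vec\pi,\lambda)<\gamma_s=g_1(\vec\pi)$. ∎

## References

1. J. Abdullaev, A. Khalkhuzhaev, Sh. Kholmatov, *Bound states of 2+1 fermionic trimers on lattice at strong couplings*, arXiv:2502.01099.
2. J. I. Abdullaev, A. M. Khalkhuzhaev, K. D. Kuliev, *The existence of eigenvalues of Schrödinger operator on three dimensional lattice*, Methods Funct. Anal. Topology (2022), doi:10.31392/MFAT-npu26_3.2022.01.
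3. A. M. Khalkhuzhaev, J. I. Abdullaev, J. Kh. Boymurodov, *The number of eigenvalues of the three-particle Schrödinger operator on three dimensional lattice*, Lobachevskii J. Math. (2022).
4. A. M. Khalkhuzhaev, Kh. G. Khayitova, I. A. Khujamiyorov, *On the spectrum of the Schrödinger operator for a three-particle system on a lattice*, Uch. Zap. Kazan. Univ. Ser. Fiz.-Mat. Nauki 167 (2025), 547–565.
5. M. V. Dolgopolov, *Effective atom–dimer bands of three-body lattice systems at strong coupling: exact critical mass ratios and a statistics–quasimomentum duality*, arXiv:2609.33576.
6. J. I. Abdullaev, A. I. Eshniyozov, M. V. Dolgopolov, *Threshold criteria for bosonic and fermionic trimers on a square lattice: a Birman–Schwinger comparison*, arXiv:2610.37142.
7. M. L. Glasser, J. Boersma, *Exact values for the cubic lattice Green functions*, J. Phys. A 33 (2000), 5017–5023.
8. T. Moser, R. Seiringer, *Stability of a fermionic N+1 particle system with point interactions*, Comm. Math. Phys. 356 (2017), 329–355.
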